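\documentclass[12pt,twoside]{amsart}
\usepackage{amssymb}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{times}

\def\dbar{\bar\partial}
\def\ddbar{\partial\dbar}
\def\R{{\mathbb R}}
\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\F{{\mathcal F}}
\def\Re{{\rm Re\,}}
\def\Im{{\rm Im\,}}
\DeclareMathOperator{\dv}{div}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[A Neumann problem and Berndtsson's theorem]
{A Neumann problem and the case of equality in Berndtsson's
Brunn-Minkowski type inequality.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berndtsson proved that $-\log\int_X e^{-\phi_t}$ is convex along a
bounded subgeodesic $\phi_t$ of metrics on $-K_X$, and that it is
affine only when the subgeodesic is generated by a holomorphic vector
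field. We give a short proof of both statements. It consists in solving
a scalar Neumann problem on the product of an interval with $X$ and
integrating a Bochner identity for the gradient of the solution. The
vector field is obtained on the whole product at once, and is
automatically independent of time. The proof applies to any compact
K\"ahler manifold.
\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a compact connected K\"ahler manifold of dimension $n$, and
let $\Omega=I+i\R$, where $I$ is an open interval containing $0$. By a
\emph{subgeodesic} we mean a curve $\phi_t$, $t\in\Omega$, of metrics
on $-K_X$ that depends only on $\Re t$ and whose local representatives
are plurisubharmonic in $t$ and $X$ together. It is \emph{locally
bounded} if, for a smooth metric $\psi$ on $-K_X$, the function
$\phi_t-\psi$ is bounded on $K\times X$ for each compact
$K\subset I$. A metric on $-K_X$ is the same thing as a volume form
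$e^{-\phi}$ (see section 2), so we can put
$$
\F(t):=-\log\int_X e^{-\phi_t}.
$$
The following complex counterpart of Pr\'ekopa's theorem,
\cite{Prekopa}, comes from Berndtsson's work on direct images,
\cite{B09}, \cite{B15}.

\begin{thm}\label{convex}
If $\phi_t$ is a locally bounded subgeodesic, then $\F$ is convex.
\end{thm}

Our subject is the case of equality.

\begin{thm}\label{main}
Let $\phi_t$ be a locally bounded subgeodesic for which $\F$ is affine.
Then there is a holomorphic vector field $V$ on $X$, independent of
$t$, whose flow $F_t$ satisfies
\begin{equation}\label{transport}
F_t^*\big(e^{\F(t)-\phi_t}\big)=e^{\F(0)-\phi_0}
\end{equation}
for all $t$ in $\Omega$. In particular
$F_t^*(\ddbar\phi_t)=\ddbar\phi_0$.
\end{thm}

This contains the main result, Theorem 1.2, of \cite{B15}, where it is
also assumed that $X$ is projective, that $-K_X$ has a smooth
semipositive metric, that $H^{0,1}(X)=0$ and that the bound on
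$\phi_t-\psi$ is uniform. The low regularity is what makes the theorem
useful. Two K\"ahler-Einstein metrics on a Fano manifold are easily
joined by a bounded geodesic, $\F$ is affine along it, and in this way
Berndtsson recovered the uniqueness theorem of Bando and Mabuchi,
\cite{BM}.

The proof in \cite{B15} works one fiber at a time. After smoothing
$\phi$, one solves an adjoint $\dbar$-equation on each $\{t\}\times X$,
and the curvature formula for direct images shows that the solutions
converge weakly to holomorphic vector fields $V_t$. At that stage $V_t$
is only square integrable in $t$. A second argument, using H\"ormander's
inequality in the $t$-variable and Lipschitz estimates for a family of
orthogonal projections, shows that $V_t$ is holomorphic in $t$. A third,
which rests on a vanishing theorem for vector fields in the kernel of a
positive current, shows that it does not depend on $t$. The method was
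adapted to singular varieties in \cite{BBEGZ} and \cite{CDS}. For the
geodesic between two smooth K\"ahler-Einstein metrics there is also a
spectral approach, due to L.~Li, \cite{Li}.

Recently Y.~Li, Sun, Wang and Zhou, \cite{LSWZ}, removed Berndtsson's
additional hypotheses, and even replaced boundedness by the
integrability of $e^{-\phi_t}$. Their proof refines the fiberwise
method, and again has a separate step for the dependence on $t$.
Theorem \ref{main} is a special case of their result, and we do not
treat unbounded metrics. What is new here is the proof.

The idea is to look directly for a vector field $W$ on $\Omega\times X$
that preserves the measure $e^{-\phi}$. When $\phi$ is smooth we take
for $W$ the complex gradient of the solution to a Neumann problem on
$[a,b]\times X$. An integration by parts then gives
$$
(e^{\F})'(b)-(e^{\F})'(a)=\int_a^b\!\!\int_X
\Big(|\dbar W|^2+\sum\phi_{j\bar k}W^j\overline{W^k}\Big)e^{-\phi}\,dt .
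$$
Here $\dbar W$ contains the derivatives in \emph{all} variables, $t$
included. So, in the case of equality, a weak limit of such fields is
holomorphic on the product. Being independent of $\Im t$, it is then
independent of $t$, and the second and third arguments above are not
needed. Neither are the curvature formula and H\"ormander's estimates,
and we never differentiate the nonsmooth metric $\phi$. Apart from
textbook facts, such as the regularity of solutions to the Neumann
problem for the Laplacian, the only result we quote is the standard
smoothing theorem for bounded quasi-plurisubharmonic functions.

The plan of smoothing $\phi$, estimating with respect to a fixed
K\"ahler metric and taking a weak limit is Berndtsson's, and the
limiting field on the product appears at the end of his proof
(\cite{B15}, section 4.1). The device of applying Bochner's formula to
the solution of a boundary value problem goes back to Reilly,
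\cite{Reilly}. Kolesnikov and Milman, \cite{KM}, used it with Neumann
conditions to prove real Brunn-Minkowski inequalities, and our formula
can be seen as a complex relative of their weighted Reilly formula. See
also \cite{CE} for the $L^2$ approach to Pr\'ekopa type theorems.

Section 2 fixes the notation, section 3 proves the formula, and in
section 4 we deduce the two theorems.

\section{Preliminaries}

\subsection{Notation}
In local coordinates $z^1,\dots,z^n$ on $X$, a metric on $-K_X$ is
represented by a function, also written $\phi$, in such a way that
$i^{n^2}e^{-\phi}dz\wedge d\bar z$ does not depend on the coordinates.
This is the volume form $e^{-\phi}$. We fix a smooth metric $\psi$ on
$-K_X$ and a K\"ahler form $\omega$ on $X$.

From now on $t$ is real, unless otherwise stated, and we write
$t=z^0+\bar z^0$ with $z^0$ complex. For an interval $J\subset I$ let
$$
Y_J:=\{z^0\in\C;\ z^0+\bar z^0\in J\}\times X .
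$$
A subgeodesic is then plurisubharmonic on $Y_I$, since we have only
rescaled the complex parameter by a factor $2$. Functions and vector
fields on $Y_J$ are called \emph{invariant} if they are independent of
$\Im z^0$, and we then regard them as defined on $J\times X$. Put
$\partial_j=\partial/\partial z^j$ and
$\partial_{\bar j}=\partial/\partial\bar z^j$. On invariant objects
\begin{equation}\label{inv}
\partial_0=\partial_{\bar 0}=\partial/\partial t .
\end{equation}
All sums run from $0$ to $n$, and pointwise norms are taken with
respect to the K\"ahler form
$$
\tilde\omega:=i\,dz^0\wedge d\bar z^0+\omega
=i\sum g_{j\bar k}\,dz^j\wedge d\bar z^k .
$$
The complex gradient of a complex valued function $u$ is the
$(1,0)$-vector field
$\nabla u:=\sum g^{j\bar k}(\partial_{\bar k}u)\partial_j$. Note that
$\langle\nabla u,\nabla v\rangle=(\nabla u)(\bar v)$.

For a smooth invariant $\phi$, the divergence of a smooth field
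$W=\sum W^j\partial_j$ is the globally defined function
$$
\dv_\phi W:=e^{\phi}\sum\partial_j(W^je^{-\phi}).
$$
The terms with $j\geq1$ contribute an exact form on $X$ to
$(\dv_\phi W)e^{-\phi_t}$. If $W$ is invariant, Stokes' theorem
therefore gives
\begin{equation}\label{stokes}
\frac{d}{dt}\int_XW^0e^{-\phi_t}=\int_X(\dv_\phi W)\,e^{-\phi_t}.
\end{equation}

\subsection{Approximation of subgeodesics}
We use the following case of Theorem 2 of B\l ocki and Ko\l odziej,
\cite{BK}, which is an elementary version of Demailly's regularization
theorem, \cite{Demailly}.

\begin{prop}\label{approx}
Let $N$ be a complex manifold with a positive hermitian form $\eta$,
and let $\gamma$ be a smooth real $(1,1)$-form. Let $\varphi$ be a
locally bounded quasi-plurisubharmonic function with
$\gamma+i\ddbar\varphi\geq0$. On any relatively compact open subset of
$N$ there are smooth functions $\varphi^\nu$ decreasing to $\varphi$
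such that $\gamma+i\ddbar\varphi^\nu\geq-\epsilon_\nu\eta$, where
$\epsilon_\nu\downarrow0$.
\end{prop}

Given a locally bounded subgeodesic $\phi$ and a compact interval
$K\subset I$, we apply this to $\varphi=\phi-\psi$ and
$\gamma=i\ddbar\psi$ on $N=Y_I/i\Z$, and then average $\varphi^\nu$
over $\Im z^0\in\R/\Z$. The result is a sequence of smooth invariant
metrics $\phi^\nu$ near $K\times X$ with
\begin{equation}\label{smoothing}
\phi^\nu\downarrow\phi,\qquad
i\ddbar\phi^\nu\geq-\epsilon_\nu\tilde\omega,\qquad
|\phi^\nu-\psi|\leq A\quad\text{on }K\times X.
\end{equation}
The constant $A$ is independent of $\nu$, because
$\phi\leq\phi^\nu\leq\phi^1$.

\section{The smooth case}

In this section $\phi$ is any smooth invariant metric on
$M=[a,b]\times X$, with no condition on its curvature. We write
$$
h(t):=e^{\F(t)}=\Big(\int_Xe^{-\phi_t}\Big)^{-1},\qquad
\|W\|^2_\phi:=\int_M|W|^2e^{-\phi}dt .
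$$

\begin{lma}\label{neumann}
There is a smooth function $u$ on $M$ such that $W=\nabla u$ satisfies
\begin{equation}\label{bvp}
\dv_\phi W=0\ \text{ on }M,\qquad W^0=h(t)\ \text{ for }t=a,b .
\end{equation}
Moreover $\|W\|_\phi\leq C$, where $C$ depends on $\phi$ only through a
bound for $|\phi-\psi|$, and on the interval only through an upper and
a positive lower bound for $b-a$.
\end{lma}

\begin{proof}
Since $\omega$ is closed,
$\int_X\langle\dbar u,\dbar v\rangle\omega^n
=\int_X\langle\partial u,\partial v\rangle\omega^n$. Hence
$\int_M\langle\nabla u,\nabla v\rangle\,\omega^ndt$ is the ordinary
Dirichlet form of a product Riemannian metric on $M$, with Laplacian
$\Delta=\sum g^{j\bar k}\partial_j\partial_{\bar k}$. It follows that
$\|\nabla v\|_\phi$ is equivalent to the Dirichlet norm, and makes the
Sobolev space $H^1(M)$ modulo constants into a Hilbert space. The
antilinear functional
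$$
\ell(v):=\Big[\int_X\bar v\,h(t)e^{-\phi_t}\Big]_{t=a}^{t=b}
$$
vanishes on constants, as each $h(t)e^{-\phi_t}$ has mass one. By the
trace and Poincar\'e inequalities on $M$ we get
$|\ell(v)|\leq C\|\nabla v\|_\phi$. This only involves comparing
$e^{-\phi_t}$ with $\omega^n$ and rescaling $[a,b]$ to $[0,1]$, so $C$
is as stated. The Riesz representation theorem now gives $u\in H^1(M)$
such that $W=\nabla u$ has $\|W\|_\phi\leq C$ and
\begin{equation}\label{weak}
\int_MW(\bar v)\,e^{-\phi}dt=\ell(v)\qquad\text{for all }v\in H^1(M).
\end{equation}

Write $e^{-\phi_t}=\rho\,\omega^n$ and replace $v$ by $v/\rho$ in
\eqref{weak}. We obtain
$$
\int_M\langle\nabla u,\nabla v\rangle\,\omega^ndt=
\int_MW(\log\rho)\,\bar v\,\omega^ndt
+\Big[\int_X\bar v\,h(t)\,\omega^n\Big]_{t=a}^{t=b},
$$
which is the weak form of the Neumann problem
$$
\Delta u=-W(\log\rho)\ \text{ on }M,\qquad
\partial u/\partial t=h(t)\ \text{ for }t=a,b .
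$$
A weak solution with smooth Neumann data and with Laplacian in
$H^{k-1}(M)$ lies in $H^{k+1}(M)$; see \cite{Taylor}, chapter 5,
section 7. So $u\in H^k(M)$ implies $u\in H^{k+1}(M)$, and $u$ is
smooth up to the boundary. Finally, $W^0=\partial u/\partial t$, and
\eqref{stokes} applied to $\bar vW$ turns \eqref{weak} into
\eqref{bvp}.
\end{proof}

\begin{thm}\label{formula}
The field $W$ of Lemma \ref{neumann} satisfies
\begin{equation}\label{flux}
\int_XW^0e^{-\phi_t}=1,\qquad a\leq t\leq b,
\end{equation}
and, with $\phi_{j\bar k}=\partial_j\partial_{\bar k}\phi$,
\begin{equation}\label{reilly}
h'(b)-h'(a)=\int_M\Big(|\dbar W|^2+
\sum\phi_{j\bar k}W^j\overline{W^k}\Big)e^{-\phi}dt .
\end{equation}
\end{thm}

\begin{proof}
The integral in \eqref{flux} is constant by \eqref{stokes}, and equals
$1$ for $t=a$. To prove \eqref{reilly} we contract $\dbar W$ with
$\overline W$, which gives the invariant field
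$$
Z:=\sum\overline{W^k}\,(\partial_{\bar k}W^j)\,\partial_j .
$$
The operator $e^\phi\partial_je^{-\phi}=\partial_j-(\partial_j\phi)$
commutes with $\partial_{\bar k}$ up to the term $\phi_{j\bar k}$, so
$$
\dv_\phi Z=\sum\overline{\partial_{\bar j}W^k}\;\partial_{\bar k}W^j
+\sum\phi_{j\bar k}W^j\overline{W^k}+\overline W(\dv_\phi W).
$$
The last term is zero. At the center of normal coordinates for the
K\"ahler metric we have
$\partial_{\bar k}W^j=\partial_{\bar k}\partial_{\bar j}u$, which is
symmetric in $j$ and $k$, so the first sum is $|\dbar W|^2$. By
\eqref{stokes}, the right hand side of \eqref{reilly} thus equals
$$
\Big[\int_XZ^0e^{-\phi_t}\Big]_{t=a}^{t=b}.
$$
Let $t$ be $a$ or $b$. Then $W^0=h(t)$ is real and constant along $X$,
so $Z^0=h\,\partial W^0/\partial t$. Differentiating \eqref{flux}, and
writing $\dot\phi_t=\partial\phi_t/\partial t$, we find
$$
\int_XZ^0e^{-\phi_t}=h\int_X\frac{\partial W^0}{\partial t}e^{-\phi_t}
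=h\int_XW^0\dot\phi_t\,e^{-\phi_t}
=h^2\int_X\dot\phi_t\,e^{-\phi_t}=h'(t). \qedhere
$$
\end{proof}

\begin{remark}
The symmetry of $\dbar W$ comes from $W$ being a gradient. Since our
unknown is the function $u$, we never have to pass from a
$\dbar$-closed form to an exact one, and this is why $H^{0,1}(X)$ plays
no role. In \cite{LSWZ} the same hypothesis is avoided by working with
exact forms on the fibers.
\end{remark}

\section{The nonsmooth case}

Now let $\phi$ be a locally bounded subgeodesic and $h=e^\F$. Take
$t_1<t_2<t_3<t_4$ in $I$, and put $J=(t_2,t_3)$ and
$$
D:=\frac{h(t_4)-h(t_3)}{t_4-t_3}-\frac{h(t_2)-h(t_1)}{t_2-t_1}.
$$
Choose $\phi^\nu$ as in \eqref{smoothing} with $K=[t_1,t_4]$, and
define $h_\nu$ and $D_\nu$ with $\phi^\nu$ in place of $\phi$. By
dominated convergence $D_\nu\to D$. By the mean value theorem there are
$a_\nu\in(t_1,t_2)$ and $b_\nu\in(t_3,t_4)$ with
$D_\nu=h_\nu'(b_\nu)-h_\nu'(a_\nu)$.

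Let $W_\nu$ be the field given by Lemma \ref{neumann} for $\phi^\nu$ on
$[a_\nu,b_\nu]\times X$. Since $t_3-t_2\leq b_\nu-a_\nu\leq t_4-t_1$,
we have $\|W_\nu\|_{\phi^\nu}\leq C$ with $C$ independent of $\nu$.
Formula \eqref{reilly} and \eqref{smoothing} then give
\begin{equation}\label{key}
\int_{J\times X}|\dbar W_\nu|^2e^{-\phi^\nu}dt\leq D_\nu+\epsilon_\nu C^2 .
\end{equation}
Both theorems follow from this inequality.

\subsection{Proof of Theorem \ref{convex}}
Letting $\nu\to\infty$ in \eqref{key} we get $D\geq0$. The function $h$
is continuous, since $\phi$ is locally bounded and convex in $t$. We
can therefore let $t_3$ decrease to $t_2$, and conclude that $e^\F$ is
convex. The same holds for $e^{\F(t)+ct}$ for any real $c$, because
$\phi_t+ct$ is also a subgeodesic. Given two points of $I$, choose $c$
so that $\F(t)+ct$ has the same value at both. It then stays below that
value between them, which means that $\F$ is convex. \qed

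\subsection{Proof of Theorem \ref{main}}
As $\F$ is affine, $\phi_t-\F(t)$ is again a locally bounded
subgeodesic. We may thus assume that $\int_Xe^{-\phi_t}=1$ for all $t$,
so that $D=0$.

The weights $e^{-\phi^\nu}$ are uniformly comparable to $\omega^n$.
Hence a subsequence of $W_\nu$ converges weakly in $L^2(J\times X)$ to
an invariant field $W$, and $\dbar W=0$ by \eqref{key}. So $W$ is
holomorphic on $Y_J$, and by \eqref{inv} it is independent of $z^0$.
Its component $W^0$ is a holomorphic function on $X$, hence a constant
$c$, and
$$
W=c\,\partial_0+U
$$
with $U$ a holomorphic vector field on $X$. Since
$e^{-\phi^\nu}\to e^{-\phi}$ strongly in $L^2$, the products
$W_\nu e^{-\phi^\nu}$ converge weakly to $We^{-\phi}$. Integrating
\eqref{flux} over $J$ and passing to the limit, we find $c=1$. The
equation $\dv_{\phi^\nu}W_\nu=0$ becomes in the limit
\begin{equation}\label{divfree}
\sum\partial_j(W^je^{-\phi})=0,\qquad W=\partial_0+U,
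\end{equation}
in the sense of distributions on $Y_J$.

The holomorphic fields $U$ that satisfy \eqref{divfree} on $Y_J$ thus
form a nonempty affine subspace of the finite dimensional space
$H^0(X,T_X)$. These subspaces decrease as $J$ increases to $I$, so they
are eventually constant. Therefore one field $U$ satisfies
\eqref{divfree} on all of $Y_I$.

It remains to integrate this equation. Let $m$ be the measure
$e^{-\phi}\wedge i\,dz^0\wedge d\bar z^0$ on $Y_I$. Equation
\eqref{divfree} says that $\int W(f)\,dm=0$ for all test functions $f$,
and the same holds for $\overline W$ since $m$ is real. Hence $m$ is
preserved by the flow of the smooth real field
$\tau W+\bar\tau\overline W$, for any $\tau\in\C$. If $G_\tau$ denotes
the holomorphic flow of $U$, the time one map of this real field is
$(z^0,x)\mapsto(z^0+\tau,G_\tau(x))$. In local coordinates we get
$$
\phi_{s+2\Re\tau}\circ G_\tau-\log|\det dG_\tau|^2=\phi_s,
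\qquad s=z^0+\bar z^0,
$$
almost everywhere on the set where $s$ and $s+2\Re\tau$ lie in $I$.
Both sides are plurisubharmonic in $(z^0,x)$, so they are equal
everywhere on that set.

Now let $V=U/2$, whose flow is $F_t=G_{t/2}$. For $t\in\Omega$ take
$s=0$ and $\tau=t/2$. Then
$$
\phi_t\circ F_t-\log|\det dF_t|^2=\phi_0,
$$
which is \eqref{transport}. The logarithmic term is pluriharmonic, so
$F_t^*(\ddbar\phi_t)=\ddbar\phi_0$. \qed

\def\listing#1#2#3{{\sc #1}:\ {\it #2}, \ #3.}

\begin{thebibliography}{99}

\bibitem{BM}\listing{Bando, S. and Mabuchi, T.}{Uniqueness of Einstein
K\"ahler metrics modulo connected group actions}{Algebraic geometry,
Sendai 1985, Adv. Stud. Pure Math. 10 (1987), 11--40}

\bibitem{BBEGZ}\listing{Berman, R., Boucksom, S., Eyssidieux, P.,
Guedj, V. and Zeriahi, A.}{K\"ahler-Einstein metrics and the
K\"ahler-Ricci flow on log Fano varieties}{J. Reine Angew. Math. 751
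(2019), 27--89}

\bibitem{B09}\listing{Berndtsson, B.}{Curvature of vector bundles
associated to holomorphic fibrations}{Ann. of Math. 169 (2009),
531--560}

\bibitem{B15}\listing{Berndtsson, B.}{A Brunn-Minkowski type inequality
for Fano manifolds and some uniqueness theorems in K\"ahler
geometry}{Invent. Math. 200 (2015), 149--200; arXiv:1303.4975}

\bibitem{BK}\listing{B\l ocki, Z. and Ko\l odziej, S.}{On
regularization of plurisubharmonic functions on manifolds}{Proc. Amer.
Math. Soc. 135 (2007), 2089--2093}

\bibitem{CDS}\listing{Chen, X.X., Donaldson, S. and Sun,
S.}{K\"ahler-Einstein metrics on Fano manifolds, III: limits as cone
angle approaches $2\pi$ and completion of the main proof}{J. Amer.
Math. Soc. 28 (2015), 235--278}

\bibitem{CE}\listing{Cordero-Erausquin, D.}{On Berndtsson's
generalization of Pr\'ekopa's theorem}{Math. Z. 249 (2005), 401--410}

\bibitem{Demailly}\listing{Demailly, J.-P.}{Regularization of closed
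positive currents and intersection theory}{J. Algebraic Geom. 1 (1992),
361--409}

\bibitem{KM}\listing{Kolesnikov, A.V. and Milman, E.}{Poincar\'e and
Brunn-Minkowski inequalities on the boundary of weighted Riemannian
manifolds}{Amer. J. Math. 140 (2018), 1147--1185}

\bibitem{Li}\listing{Li, L.}{On the spectrum of weighted Laplacian
operator and its application to uniqueness of K\"ahler Einstein
metrics}{arXiv:1311.0038}

\bibitem{LSWZ}\listing{Li, Y., Sun, H., Wang, Z. and Zhou, X.}{A
solution to Berndtsson's problem and uniqueness of twisted KE
currents}{arXiv:2609.18141}

\bibitem{Prekopa}\listing{Pr\'ekopa, A.}{On logarithmic concave
measures and functions}{Acta Sci. Math. (Szeged) 34 (1973), 335--343}

\bibitem{Reilly}\listing{Reilly, R.C.}{Applications of the Hessian
operator in a Riemannian manifold}{Indiana Univ. Math. J. 26 (1977),
459--472}

\bibitem{Taylor}\listing{Taylor, M.E.}{Partial differential equations
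I. Basic theory}{2nd ed., Applied Mathematical Sciences 115, Springer,
2011}

\end{thebibliography}

\end{document}
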